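\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Bliss--Moser inequalities in higher dimensions and a critical exponent for the existence of extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>n\ge2$ and let $\Omega\subset\R^n$ be an arbitrary bounded open set, scaled so that $|\Omega|\le|B_1|$. We study the Moser-type functional
\[
\int_\Omega e^{\beta_\gamma|u|^p}dx,\qquad
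\beta_\gamma(x)=\Big(n\log\frac e{r(x)}+\gamma\log\log\frac e{r(x)}\Big)\operatorname{cap}_p(\{x\},\Omega),
\]
on the unit sphere of $W_0^{1,p}(\Omega)$, where $r$ is the $p$-harmonic radius. We prove that it is bounded if and only if $\gamma\le n(p-1)/(p-n)$, and compact below this value. At the critical value the concentration level is $|\Omega|+\LL$, where $\LL$ depends only on $n,p$ and comes from a sharp Onofri inequality for $p>n$. The existence of extremals changes at $p=3n-2$. If $p>3n-2$, the supremum is attained on every $\Omega$, even after an arbitrary constant $c$ is added to the coefficient. If $p\le3n-2$, it is attained if and only if $c\ge c_0$, for a finite threshold $c_0$ which is positive on small sets.
\end{abstract}

\section{Introduction}

For a bounded open set $\Omega\subset\R^n$, the theorem of Trudinger \cite{Tr} and Moser \cite{Mo} states that
\[
\sup_{u\in W_0^{1,n}(\Omega),\ \|\nabla u\|_n\le1}\int_\Omega e^{\alpha|u|^{n/(n-1)}}dx<\infty
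\quad\Longleftrightarrow\quad \alpha\le n\omega^{1/(n-1)},\qquad \omega:=|\mathbb S^{n-1}|.
\]
Compactness fails at the critical value. Extremals nevertheless exist, as Carleson--Chang \cite{CC}, Flucher \cite{Fl} and Lin \cite{Lin} proved by computing the concentration level and exceeding it.

Do \'O, Ruf and Ubilla \cite{DRU} discovered that a critical exponential inequality also holds in $H^1(0,1)$, a space of bounded functions. It sharpens a limiting form of the Bliss inequality \cite{Bl}. Guo, Luo and Ruf extended it to $W^{1,N}(0,1)$ in \cite{GLR1} and studied its extremals in \cite{GLR2}.

\begin{proposition}[\cite{DRU,GLR2}]
On $\{u\in H^1(0,1):u(0)=0,\ \|u'\|_2=1\}$ consider
\[
\int_0^1\exp\Big[\Big(\frac{\log\frac es+\gamma\log\log\frac es}{s}+c\Big)u^2\Big]ds .
\]
For $c=0$ this functional is bounded if and only if $\gamma\le1$, and compact for $0\le\gamma<1$. For $\gamma=1$ the concentration level is $1+e^2$, and there is $c_0\in\R$ such that the supremum is attained exactly when $c\ge c_0$.
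\end{proposition}

These results concern functions of one variable, and attainment for $c=0$ is left open in \cite{GLR2}. We show that they are the one-dimensional case of a phenomenon present in the whole Morrey range $p>n$. We need neither symmetry of the functions nor regularity of the boundary. In dimension $n\ge2$ we also find a mechanism that produces extremals for every $c$.

Let $p>n\ge2$ and put
\[
p'=\frac p{p-1},\quad \sigma=\frac{p-n}{p-1}\in(0,1),\quad k=\frac{1}{\sigma\omega^{1/(p-1)}},\quad
\Gamma(y)=-k|y|^\sigma,\quad \gamma_*=\frac n\sigma ,
\]
so that $-\Delta_p\Gamma=\delta_0$. Let $\Omega\ne\emptyset$ be bounded and open, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $G_x\in W_0^{1,p}(\Omega)$ solve $-\Delta_pG_x=\delta_x$, and set $\kappa(x)=G_x(x)=\|\nabla G_x\|_p^p$. H\"older's inequality gives the optimal pointwise bound (see \cite{EP2})
\begin{equation}\label{point}
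|u(x)|\le\kappa(x)^{1/p'}\|\nabla u\|_p ,
\end{equation}
that is, $\kappa^{1-p}=\operatorname{cap}_p(\{x\},\Omega)$. The \emph{$p$-harmonic radius} $r(x)$ is defined by $\kappa=kr^\sigma$. Comparison with a ball and Morrey's inequality give $d\le r\le C(n,p)\,d$.

We normalize $|\Omega|\le|B_1|$. Then $r\le1$ by symmetrization. For $\gamma\ge0$ define
\[
T=\log\frac er,\qquad \lambda_\gamma=nT+\gamma\log T,\qquad \beta_\gamma=\frac{\lambda_\gamma}{\kappa^{p-1}},
\]
\[
I_\gamma(u)=\int_\Omega e^{\beta_\gamma|u|^p}dx,\qquad E=\{u\in W_0^{1,p}(\Omega):\|\nabla u\|_p=1\}.
\]

\begin{theorem}\label{T1}
We have
\[
\sup_EI_\gamma<\infty\quad\Longleftrightarrow\quad\gamma\le\gamma_*=\frac{n(p-1)}{p-n},
\]
and in that case the supremum is bounded in terms of $n,p$ only. If $\gamma<\gamma_*$, $u_j\in E$ and $u_j\rightharpoonup u$, then $I_\gamma(u_j)\to I_\gamma(u)$.
\end{theorem}

\begin{remark}
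Let $\lambda_p(\Omega)=\inf d^{p-n}\kappa^{1-p}$ be the Hardy--Morrey constant of Hynd, Larson and Lindgren \cite{HLL}. It takes the same value on all convex sets \cite[Theorem B]{HLL}. Since $d\le r\le Cd$, Theorem \ref{T1} implies
\[
\sup_{u\in E}\int_\Omega\exp\Big[\Big(n\log\frac ed+\gamma_*\log\log\frac ed\Big)\frac{\lambda_p(\Omega)|u|^p}{d^{p-n}}\Big]dx<\infty .
\]
\end{remark}

We turn to the critical case. Write $\beta=\beta_{\gamma_*}$, $\lambda=\lambda_{\gamma_*}$ and
\[
I^c(u)=\int_\Omega e^{(\beta+c)|u|^p}dx,\qquad M(c)=\sup_EI^c,\qquad c\in\R .
\]
A \emph{normalized concentrating sequence} (NCS) is a sequence in $E$ that tends weakly, hence uniformly, to $0$. Let $w$ be the unique radial solution of
\begin{equation}\label{bubble}
-\Delta_pw=e^w\ \text{ in }\R^n,\qquad\int_{\R^n}e^w=1
\end{equation}
(see Section 3), and put
\[
K=\exp\Big(-\gamma_*-\int_{\R^n}we^w\Big),\qquad \LL=e^n\Big(\frac k{np}\Big)^{\gamma_*}K .
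\]

\begin{theorem}\label{T2}
For every $c\in\R$,
\[
L_{\rm conc}:=\sup_{(u_j)\in{\rm NCS}}\limsup_{j\to\infty}I^c(u_j)=|\Omega|+\LL .
\]
\end{theorem}

\begin{remark}
If we formally set $n=1$ and $p=2$, then $e^w=\frac18\cosh^{-2}(y/4)$, $K=2e$ and $\LL=e^2/2$. On the half-line $r(s)=2s$, and replacing $r$ by $s$ in $\lambda$ doubles this value. This agrees with the constant $e^2$ of \cite{GLR2}.
\end{remark}

Our main result describes when extremals exist.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] If $p>3n-2$, then for every $c\in\R$ we have $M(c)>L_{\rm conc}$, and $M(c)$ is attained.
\item[(ii)] If $n<p\le3n-2$, there is $c_0\in\R$ such that $M(c)$ is attained if and only if $c\ge c_0$, and $M(c)=L_{\rm conc}$ if and only if $c\le c_0$. Moreover, $c_0>0$ if $|\Omega|\le\varepsilon_0(n,p)$.
\end{enumerate}
\end{theorem}

Thus the unperturbed functional has an extremal on every bounded open set if and only if $p>3n-2$. We do not determine the value of $c_0$ in case (ii).

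The same analysis applies to the usual Sobolev constants. Their limit as $q\to\infty$ was found in \cite{EP1}, and we obtain the full leading term of the $q$-th power.

\begin{corollary}\label{C}
With $\bar\kappa=\max_\Omega\kappa$,
\[
\sup_{u\in E}\int_\Omega|u|^qdx=(K+o(1))\,\bar\kappa^{\,q/p'}(\bar\kappa/q)^{\gamma_*}\qquad(q\to\infty).
\]
\end{corollary}

The exponent $3n-2$ arises from two competing effects. For a bubble centred at $x_0$, the $\log\log$ term causes a loss of order $\log T/T$, where $T=T(x_0)$. On the other hand, $G_{x_0}$ is not radial near its pole: it is tilted by an amount at least comparable to $|\nabla\kappa(x_0)|$. Since $p>2$, this tilt costs less energy on the smooth bubble $w$ than on the cusp $\Gamma$. The resulting gain has order
\[
T^{-\nu},\qquad\nu:=\frac{2(1-\sigma)}\sigma=\frac{2(n-1)}{p-n},
\]
and $\nu<1$ exactly when $p>3n-2$. The key point is Lemma \ref{local}, which shows that no function can gain more.

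Section 2 proves Theorem \ref{T1}. Section 3 proves the Onofri inequality and its nondegeneracy. Section 4 contains the two-sided expansion, Theorem \ref{T2} and Corollary \ref{C}. Theorem \ref{T3} is proved in Sections 5 and 6. The Appendix contains the estimates for $G_x$.

Several ideas come from earlier work. From \cite{GLR2} we take the localization at the maximum of $|u|/\kappa^{1/p'}$, the convexity argument in Lemma \ref{att} and the treatment of $c=c_0$. The harmonic radius enters Moser's problem in \cite{Fl}. For $p=n$, the Onofri inequality is in \cite{DD} and the nondegeneracy of the bubble in \cite{Ta}. Entropy duality with monotone transport is applied to Moser's functional in \cite{LS}. Our expansion around an approximate solution follows the scheme of \cite{BE,Rey}. The first step of the Appendix adapts \cite{KV}; see \cite{AB} for recent related expansions.

\section{The proof of Theorem \ref{T1}}

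Below, $b,C>0$ depend only on $n,p$ unless indicated otherwise, and $A\asymp A'$ means $bA'\le A\le CA'$. Put
\[
W(\xi)=\frac{|\xi|^p}p,\qquad\B(\xi,\zeta)=W(\xi+\zeta)-W(\xi)-DW(\xi)\cdot\zeta .
\]
The function $\B$ is convex in $\zeta$, and since $p>2$,
\begin{equation}\label{B}
\B(\xi,\zeta)\asymp(|\xi|^{p-2}+|\zeta|^{p-2})|\zeta|^2 .
\end{equation}
We use Morrey's inequality $|v(x)-v(y)|\le C|x-y|^{1-n/p}\|\nabla v\|_p$. We also use Hardy's inequality $\|u/d\|_p\le C\|\nabla u\|_p$, valid in $W_0^{1,p}$ of every proper open set when $p>n$ \cite{Le,Wa}. Truncation shows that $0\le G_x\le\kappa(x)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{green}
Let $\Omega\ni0$ be any bounded open set, $D=d(0)$ and $h=G_0-\kappa(0)-\Gamma$. For $0<|y|\le D/2$ and $0<\rho\le D/4$:
\begin{enumerate}
\item[(a)] $\kappa(0)-G_0(y)\asymp|y|^\sigma$ and $|\nabla h(y)|\le CD^{\sigma-1}$;
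\item[(b)] $|\nabla\kappa(0)|\le CD^{\sigma-1}$ and $|\kappa(y)-\kappa(0)-\nabla\kappa(0)\cdot y|\le CD^{\sigma-2}|y|^2$;
\item[(c)] $|\nabla\kappa(0)|\le C\rho^{-n}\int_{B_{2\rho}\setminus B_\rho}|\nabla h|$.
\end{enumerate}
\end{lemma}

Our functionals depend only on $|u|$, so we may assume $u\ge0$. For $u\in E$ set $Q=u/\kappa^{1/p'}\in[0,1]$, so that $\beta_\gamma u^p=\lambda_\gamma Q^p$. By \eqref{point} and the density of $C_c^\infty(\Omega)$, the function $Q$ vanishes at $\partial\Omega$. Let $x_0$ be a maximum point of $Q$, and write
\[
\Delta=1-Q(x_0),\qquad d_0=d(x_0),\qquad T_0=T(x_0),\qquad B=B(x_0,d_0/2).
\]

\begin{lemma}\label{peak}
Let $u\in E$, $0\le\gamma\le\gamma_*$ and $x\in\Omega$. Then
\begin{gather}
\|u\|_\infty^p\le C\big(d(x)^{p-n}+1-Q(x)\big),\label{amp}\\
1-Q(x)\ge b\big(\Delta+\min\{1,|x-x_0|/d_0\}^\sigma\big),\label{def}\\
\int_Be^{\beta_\gamma u^p}\le CT_0^{\gamma-\gamma_*}e^{-bT_0\Delta},\label{near}\\
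\int_{\Omega\setminus B}(e^{\beta_\gamma u^p}-1)\le C\min\{\|u\|_\infty^b,\ d_0^b+\Delta\}.\label{far}
\end{gather}
Moreover, for $\varepsilon\in(0,1)$,
\begin{equation}\label{sub}
Q(x)\le1-\varepsilon\quad\Longrightarrow\quad e^{\beta_\gamma u^p}-1\le C_\varepsilon\,u^pd^{\,\varepsilon-p}\ \text{ at }x.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1.} Let $g_x=\kappa(x)^{-1/p}G_x\in E$. Then $\int DW(\nabla g_x)\cdot\nabla\phi=\kappa(x)^{-1/p'}\phi(x)$, so
\begin{equation}\label{stab}
b\|\nabla(u-g_x)\|_p^p\le\int\B\big(\nabla g_x,\nabla(u-g_x)\big)=1-Q(x).
\end{equation}
Since $\|g_x\|_\infty^p=\kappa(x)^{p-1}\asymp d(x)^{p-n}$, this gives \eqref{amp}.

\step{2} Let $\psi=g_{x_0}-g_x$. If $x\in B$, then $g_x(x)\ge g_x(x_0)$ and Lemma \ref{green}(a) give
\[
\psi(x_0)-\psi(x)\ge b\,d_0^{-\sigma/p}|x-x_0|^\sigma .
\]
By Morrey's inequality, $\|\nabla\psi\|_p^p\ge b(|x-x_0|/d_0)^\sigma$.

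If $x\notin B$, choose $\chi\in C_c^\infty(B)$ with $\chi(x_0)=1$ and $\|\nabla\chi\|_p\le C\kappa(x_0)^{-1/p'}$. Then
\[
\kappa(x_0)^{-1/p'}=\int\big(DW(\nabla g_{x_0})-DW(\nabla g_x)\big)\cdot\nabla\chi\le C\|\nabla\psi\|_p\|\nabla\chi\|_p ,
\]
so $\|\nabla\psi\|_p\ge b$. In both cases \eqref{stab} at $x$ and at $x_0$, together with $1-Q(x)\ge\Delta$, yields \eqref{def}.

\step{3} On $B$ we have $\lambda_\gamma\asymp T_0$ and $\lambda_\gamma=\lambda_\gamma(x_0)+O(1)$. Also $e^{\lambda_\gamma(x_0)}\asymp d_0^{-n}T_0^\gamma$. By \eqref{def},
\[
\int_Be^{\lambda_\gamma Q^p}\le CT_0^\gamma e^{-bT_0\Delta}\int_{\R^n}e^{-bT_0|z|^\sigma}dz ,
\]
which is \eqref{near}.

If $Q\le1-\varepsilon$, then $e^{\lambda_\gamma Q^p}-1\le Q^p\lambda_\gamma e^{(1-\varepsilon)\lambda_\gamma}\le C_\varepsilon Q^pd^{\,\varepsilon-n}$. This is \eqref{sub}. By \eqref{def} it applies outside $B$ with $\varepsilon=\varepsilon(n,p)$.

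For $v\in E$, split $\Omega$ at $d=\|v\|_\infty$ and use Hardy's inequality to get $\int|v|^pd^{\,\varepsilon-p}\le C\|v\|_\infty^\varepsilon$. Taking $v=u$ gives the first bound in \eqref{far}. For the second, take $v=g_{x_0}$ and estimate $u-g_{x_0}$ by Hardy's inequality and \eqref{stab}.
\end{proof}

We can now prove the concentration--compactness alternative.

\begin{proposition}\label{cc}
Let $u_j\in E$, $u_j\rightharpoonup u$ and $0\le\gamma\le\gamma_*$. If $u\ne0$ or $\gamma<\gamma_*$, then $e^{\beta_\gamma|u_j|^p}\to e^{\beta_\gamma|u|^p}$ in $L^1(\Omega)$. In particular, either $(u_j)$ is a NCS or $I^c(u_j)\to I^c(u)$ for every $c$.
\end{proposition}

\begin{proof}
Since $u_j\to u$ uniformly, the integrands converge uniformly on $\{d\ge\rho\}$. By Fatou's lemma, it suffices to show that $\int_{\{d<\rho\}}(e^{\beta_\gamma|u_j|^p}-1)\to0$ as $\rho\to0$, uniformly for large $j$.

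If $u\ne0$, then \eqref{amp} provides $\varepsilon>0$ such that $Q_j\le1-\varepsilon$ on $\{d<\varepsilon\}$ for large $j$. By \eqref{sub} and Hardy's inequality, the integral is at most $C_\varepsilon\rho^\varepsilon$.

If $\gamma<\gamma_*$, the same bound holds outside the ball $B$ associated with $u_j$. This ball meets $\{d<\rho\}$ only if $d_0<2\rho$. By \eqref{near}, it then contributes at most $C|\log\rho|^{\gamma-\gamma_*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Boundedness follows from \eqref{near} and \eqref{far}, and compactness from Proposition \ref{cc}. Let $\gamma>\gamma_*$, fix any $x_0\in\Omega$, and take $u=g_{x_0}$. Lemma \ref{green} gives $Q(x)\ge1-C(|x-x_0|/d_0)^\sigma$ on $B$. Hence $\lambda_\gamma Q^p\ge\lambda_\gamma(x_0)-C_\gamma$ for $|x-x_0|\le\frac12d_0T_0^{-1/\sigma}$. It follows that $I_\gamma(u)\ge b_\gamma T_0^{\gamma-\gamma_*}$, which tends to infinity as $x_0\to\partial\Omega$.
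\end{proof}

\section{An Onofri inequality for $p>n$}

We first construct $w$. The radial solution of $-\Delta_pv=e^v$ with $v(0)=0$ satisfies
\[
-v'(\rho)=\Big(\rho^{1-n}\int_0^\rho t^{n-1}e^{v}dt\Big)^{1/(p-1)} .
\]
It exists and is unique by the contraction principle, and it is global because $e^v\le1$. For $\rho\ge1$ we have $-v'\ge b\rho^{\sigma-1}$, so $e^v$ is integrable. All radial solutions have the form $v(ty)+p\log t$, with mass $t^{p-n}\int e^v$. Exactly one of them satisfies \eqref{bubble}.

Write $\rho=|y|$, $d\mu=e^wdy$, $m(\rho)=\mu(B_\rho)$ and $f=-w'$. Then
\begin{equation}\label{f}
\omega\rho^{n-1}f^{p-1}=m,\qquad f=m^{1/(p-1)}|\Gamma'|,\qquad\int\rho f\,d\mu=-\int y\cdot\nabla e^w=n .
\end{equation}
Thus $f\asymp\rho^{1/(p-1)}$ for $\rho\le1$ and $f\asymp\rho^{\sigma-1}$ for $\rho\ge1$. For some $a\in\R$, both $1-m$ and $w-\Gamma-a$ are $O(e^{-b\rho^\sigma})$.

\begin{theorem}\label{onofri}
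Let $\psi\in W^{1,p}_{\rm loc}(\R^n)$ satisfy $\mathcal E(\psi):=\int\B(\nabla\Gamma,\nabla\psi)<\infty$, and put $v=\Gamma+\psi$. Then
\[
\mathcal F(v):=\log\int_{\R^n}e^{v-v(0)}-\mathcal E(\psi)\le\log K .
\]
Equality holds for $v=w$. Every function giving equality has the form $w(\cdot-y_0)+{\rm const}$.
\end{theorem}

\begin{proof}
\textit{Step 1.} Let $c_j$ be the mean of $\psi$ on $B_{2j}\setminus B_j$. Put $\psi_j=c_j+\chi(\cdot/j)(\psi-c_j)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. By \eqref{B} and the Poincar\'e inequalities in $L^2$ and $L^p$ on the annulus, $\mathcal E(\psi_j)\to\mathcal E(\psi)$. Since $1-n/p<\sigma$, Morrey's inequality gives
\begin{equation}\label{tail}
v_j:=\Gamma+\psi_j\le C_\psi-\tfrac k2|y|^\sigma .
\end{equation}
Therefore $\mathcal F(v_j)\to\mathcal F(v)$.

If $v=\Gamma+c'$ outside a ball, then $\int DW(\nabla\Gamma)\cdot\nabla\psi=\psi(0)-c'$, and so
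\begin{equation}\label{F}
\mathcal F(v)=\log\int e^{v-c'}-\int\big(W(\nabla v)-W(\nabla\Gamma)\big).
\end{equation}
This formula also holds for $v=w$ with $c'=a$.

The symmetric decreasing rearrangement $v_j^*$ equals $\Gamma+c_j$ outside a ball. Apply the P\'olya--Szeg\H o inequality separately below and above a level $t$. This gives
\begin{equation}\label{PS}
\mathcal F(v_j^*)-\mathcal F(v_j)\ge\int W(\nabla(v_j-t)^+)-\int W(\nabla(v_j^*-t)^+)\ge0 .
\end{equation}

\step{2} Let $v$ be radial, nonincreasing and equal to $\Gamma$ outside a ball. Let $\tilde\mu=e^v/\int e^v$, with mass function $\tilde m$. Then
\[
\log\int e^v=\int v\,d\tilde\mu-\int\tilde\mu\log\tilde\mu,\qquad
\int v\,d\tilde\mu=\int_0^\infty(\tilde m|v'|-|\Gamma'|)\,d\rho .
\]
We have $d\rho=|\Gamma'|^{p-1}dy$ on radial functions, and $\tilde m|\Gamma'|^{p-1}|v'|\le\frac1p|v'|^p+\frac1{p'}\tilde m^{p'}|\Gamma'|^p$ by Young's inequality. Hence
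\[
\mathcal F(v)\le-\int\tilde\mu\log\tilde\mu-\frac1{p'}\int_0^\infty(1-\tilde m^{p'})|\Gamma'|\,d\rho
=-\int\tilde\mu\log\tilde\mu-k\int\rho^\sigma\tilde m^{\frac1{p-1}}d\tilde\mu=:\mathcal J(\tilde\mu).
\]
The same computation applies to $w-a$, with equality by \eqref{f}. Since $k\sigma\rho^\sigma m^{1/(p-1)}=\rho f$, we get
\[
\mathcal F(w)=\mathcal J(\mu)=-\int we^w-n/\sigma=\log K .
\]

\step{3} Define $\theta(\rho)$ by $\tilde m(\rho e^\theta)=m(\rho)$. It is $C^1$ on $(0,\infty)$. It is bounded, because both mass functions behave like $\rho^n$ at $0$ and have tails $e^{-(k+o(1))\rho^\sigma}$. Differentiation gives $\tilde\mu(\rho e^\theta)e^{n\theta}(1+\rho\theta')=e^w$. Hence
\[
\mathcal J(\tilde\mu)-\mathcal J(\mu)=\int\Big(n\theta+\log(1+\rho\theta')-\rho f\,\frac{e^{\sigma\theta}-1}\sigma\Big)d\mu .
\]
Now $\int(n\theta+\rho\theta'-\rho f\theta)\,d\mu=\int\operatorname{div}(\theta e^wy)=0$ and $\log(1+t)\le t$. Therefore
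\begin{equation}\label{rad}
\mathcal F(v)\le\log K-\frac1\sigma\int\rho f\,(e^{\sigma\theta}-1-\sigma\theta)\,d\mu\le\log K .
\end{equation}
With Step 1, this proves the inequality.

\step{4} Suppose $\mathcal F(v)=\log K$. By \eqref{tail}, for each $t$ we have $(v_j-t)^+=(v-t)^+$ when $j$ is large. By \eqref{rad}, the functions $\theta_j$ associated with $v_j^*$ tend to $0$ in $\mu$-measure. Hence $v^*=w+{\rm const}$. By \eqref{PS}, $(v-t)^+$ gives equality in the P\'olya--Szeg\H o inequality.

By \cite{BZ}, such a function is a translate of its rearrangement, provided the critical set of the rearrangement is null in the region where it lies strictly between $0$ and its maximum. This applies because $f>0$ for $\rho>0$. The translation is the maximum point of $v$, so it is independent of $t$.
\end{proof}

\begin{lemma}\label{nondeg}
Let $\varphi\in H^1_{\rm loc}(\R^n\setminus\{0\})\cap L^2(\mu)$ satisfy $\int\varphi\,d\mu=0$ and $\int f^{p-2}|\nabla\varphi|^2<\infty$. Then
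\[
\int\varphi^2d\mu\le\int D^2W(\nabla w)\nabla\varphi\cdot\nabla\varphi ,
\]
and equality implies $\varphi=z\cdot\nabla w$ for some $z\in\R^n$.
\end{lemma}

\begin{proof}
The right-hand side equals $\int f^{p-2}\big((p-1)\varphi_\rho^2+\rho^{-2}|\nabla_{\mathbb S}\varphi|^2\big)$. Both sides split along the decomposition $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ is the spherical mean.

\step{1} Differentiating \eqref{bubble} gives
\[
-(p-1)\rho^{1-n}(\rho^{n-1}f^{p-2}f')'+(n-1)\rho^{-2}f^{p-1}=e^wf .
\]
Test this with $\varphi_1^2/f$. If $\varphi_1$ is supported in an annulus, the difference of the two sides of the inequality becomes
\[
(p-1)\int f^p\big|\partial_\rho(\varphi_1/f)\big|^2+\int\frac{f^{p-2}}{\rho^2}\big(|\nabla_{\mathbb S}\varphi_1|^2-(n-1)\varphi_1^2\big).
\]
In general this is a lower bound for the difference, by radial cut-offs and Fatou's lemma. The cut-offs converge in energy because $\int f^{p-2}\rho^{-2}\varphi_1^2<\infty$. Both terms are nonnegative. They vanish only if $\varphi_1/f$ is a first spherical harmonic independent of $\rho$, that is, $\varphi_1=z\cdot\nabla w$.

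\step{2} Put $H(s,t)=m(\min\{s,t\})\,(1-m(\max\{s,t\}))$. The covariance under $\mu$ of radial functions $F_1,F_2$ is $\iint H(s,t)F_1'(s)F_2'(t)\,ds\,dt$. Let $g=(\rho f)'$. By \eqref{f},
\[
g=f\Big(\sigma+\frac{\rho m'}{(p-1)m}\Big),\qquad
\int_0^\infty H(s,t)g(t)\,dt=nm(s)-\int_{B_s}\rho f\,d\mu=sm'(s).
\]
The Cauchy--Schwarz inequality gives
\[
\int\varphi_0^2\,d\mu\le\iint H(s,t)|\varphi_0'(s)||\varphi_0'(t)|\,ds\,dt\le\int_0^\infty\varphi_0'(s)^2\,\frac{sm'(s)}{g(s)}\,ds .
\]
Finally, $sm'/g<(p-1)m/f=(p-1)\omega s^{n-1}f^{p-2}$. So the inequality holds for $\varphi_0$, and it is strict unless $\varphi_0=0$.
\end{proof}

\section{The sharp concentration level}

In Lemmas \ref{test} and \ref{local}, $\Omega\ni0$ is any bounded open set with $D=d(0)$ large. We write
\[
\eta=D^{\sigma-1},\qquad R=\sqrt D ,
\]
so that $\eta^2\gg D^{\sigma-2}\gg D^{-2}$. For $v\in W_0^{1,p}(\Omega)$ define
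\[
\Phi_v(y)=\int W(\nabla v)-v(y)+\frac{\kappa(y)}{p'}=\int\B\big(\nabla G_y,\nabla(v-G_y)\big)\ge0 .
\]

Let $\mu_R=\mu|_{B_R}/m(R)$. Let $w_R$ be the continuous function equal to $\Gamma$ outside $B_R$ and to $m(R)^{-1/(p-1)}w+{\rm const}$ in $B_R$. Then $-\Delta_pw_R=\mu_R$. In $B_R$,
\[
w_R=w-a+O(D^{-2}),\qquad\nabla w_R=\tau\nabla\Gamma,\qquad\tau=(m(|y|)/m(R))^{1/(p-1)} .
\]
For $s\in(0,1]$ let $\chi_s$ be a radial cut-off which is $0$ on $B_s$ and $1$ outside $B_{2s}$, with $|\nabla\chi_s|\le2/s$. Our test function is
\[
U=\kappa(0)+w_R+\chi_sh\ \text{ in }B_R,\qquad U=G_0\ \text{ in }\Omega\setminus B_R .
\]
By Lemma \ref{green}, $|\nabla(\chi_sh)|\le C\eta$ in $B_R$, uniformly in $s$.

\begin{lemma}\label{test}
For $D\ge D_0(s)$ and $y\in B_R$,
\begin{equation}\label{PhiU}
-\Phi_U(y)=\log K+w(y)+P(y)+\mathcal D+O(D^{-2}),
\end{equation}
where $|P|\le C\eta(1+|y|)$, $\int P\,d\mu_R=O(D^{\sigma-2})$, and the constant $\mathcal D$ satisfies
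\begin{equation}\label{gain}
b|\nabla\kappa(0)|^2-Cs^n\eta^2\le\mathcal D\le C\eta^2 .
\end{equation}
Consequently,
\begin{equation}\label{ZU}
K(1+\mathcal D-CD^{\sigma-2})\le\int_{B_R}e^{-\Phi_U}\le K(1+C\eta^2).
\end{equation}
If $s=1$, then for all $\phi\in W_0^{1,p}(\Omega)$,
\begin{equation}\label{res}
\Big|\int DW(\nabla U)\cdot\nabla\phi-\int\phi\,d\mu_R\Big|\le C\eta\Big(\int_{B_R}f^{p-2}|\nabla\phi|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1.} Define
\[
\mathcal D=\int_{B_R}\Big[\B(\nabla\Gamma,\nabla h)-\B(\nabla w_R,\nabla(\chi_sh))\Big].
\]
Since $h(0)=0$ and $\nabla w_R=\nabla\Gamma$ on $\partial B_R$, integration by parts gives
\[
\int_{B_R}\big[DW(\nabla w_R)\cdot\nabla(\chi_sh)-DW(\nabla\Gamma)\cdot\nabla h\big]=\int\chi_sh\,d\mu_R .
\]
Hence
\[
\int W(\nabla U)=\frac{\kappa(0)}p+\int\big(W(\nabla w_R)-W(\nabla\Gamma)\big)+\int\chi_sh\,d\mu_R-\mathcal D .
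\]
By \eqref{F} for $w$, the first integral on the right is $-a-\log K+O(D^{-2})$. This proves \eqref{PhiU} with
\[
P=\chi_sh-\int\chi_sh\,d\mu_R-\frac{\kappa-\kappa(0)}{p'} .
\]
The bounds on $P$ follow from Lemma \ref{green}(a),(b) and $\int y\,d\mu_R=0$.

\step{2} By homogeneity, $D^3W(\xi)[\xi,\cdot,\cdot]=(p-2)D^2W(\xi)$. So if $|\zeta|/|\xi|$ is small enough,
\[
\xi\cdot\nabla_\xi\B(\xi,\zeta)=\int_0^1(1-t)D^3W(\xi+t\zeta)[\xi,\zeta,\zeta]\,dt\asymp|\xi|^{p-2}|\zeta|^2 .
\]
On $B_R\setminus B_{2s}$ the ratio $|\nabla h|/|\nabla w_R|$ tends to $0$ uniformly as $D\to\infty$. Integrating along $t\nabla\Gamma$ for $\tau\le t\le1$, we find there
\[
\B(\nabla\Gamma,\nabla h)-\B(\nabla w_R,\nabla h)\asymp(1-\tau^{p-2})|\nabla\Gamma|^{p-2}|\nabla h|^2 .
\]
The factor $1-\tau^{p-2}$ is nonnegative and at most $Ce^{-b|y|^\sigma}$. It is at least $b$ on $B_4\setminus B_2$, where Lemma \ref{green}(c) gives $\int|\nabla h|^2\ge b|\nabla\kappa(0)|^2$.

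On $B_{2s}$ we have
\[
0\le\B(\nabla w_R,\nabla(\chi_sh))\le C\eta^2,\qquad0\le\B(\nabla\Gamma,\nabla h)\le C\eta^2|y|^{2-n-\sigma}.
\]
These estimates prove \eqref{gain}.

The lower bound in \eqref{ZU} is Jensen's inequality. The upper bound follows from $e^P\le1+P+P^2e^{|P|}$, since $|P|\le o(1)(1+|y|^\sigma)$ on $B_R$.

\step{3} Let $Y=DW(\nabla G_0)-DW(\nabla\Gamma)$, which is divergence free in $B_R$. The equations for $G_0$, $\Gamma$ and $w_R$ show that the difference in \eqref{res} equals
\[
\int_{B_R}\big[DW(\nabla U)-DW(\nabla w_R)-Y\big]\cdot\nabla\phi .
\]
For $|y|\ge2$ the bracket is a second difference of $DW$. It is bounded by
\[
C|\nabla\Gamma|^{p-2}(1-\tau)|\nabla h|\le C\eta e^{-b|y|^\sigma}.
\]
The field $DW(\nabla U)-DW(\nabla w_R)$ vanishes on $B_1$. Both this field and $Y$ are $O(\eta)$ on $B_2\setminus B_1$. If $\bar\phi$ is the mean of $\phi$ on that annulus, then $\operatorname{div}Y=0$ gives
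\[
\int_{B_2}Y\cdot\nabla\phi=\int_{B_2\setminus B_1}Y\cdot\nabla\big(\chi_1(\phi-\bar\phi)\big).
\]
The Poincar\'e and Cauchy--Schwarz inequalities now give \eqref{res}.
\end{proof}

The next estimate shows that the order $\eta^2$ cannot be exceeded.

\begin{lemma}\label{local}
For every $b_0>0$ there are $C_0,D_0$, depending only on $n,p,b_0$, with the following property. If $D\ge D_0$ and $v\in W_0^{1,p}(\Omega)$ satisfies $\Phi_v(y)\ge b_0|y|^\sigma$ on $B_{D/2}$, then
\[
\int_{B_{D/2}}e^{-\Phi_v}\le K(1+C_0\eta^2).
\]
\end{lemma}

\begin{proof}
Otherwise there are $\Omega_j,v_j$ with $D_j\to\infty$ for which the integral exceeds $K(1+j\eta_j^2)$. We omit the index $j$, pass to subsequences freely, and let constants depend on the sequence.

We shall move the origin twice by bounded vectors. This changes $D$ by $O(1)$, and the region $|y|>R$ contributes $O(D^{-2})$. So for each choice of origin,
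\begin{equation}\label{contra}
\Phi_v\ge b|y|^\sigma-C\ \text{ on }B_R,\qquad\int_{B_R}e^{-\Phi_v}\ge K(1+t\eta^2),\qquad t=t_j\to\infty .
\end{equation}

\step{1} By \eqref{contra}, $\Phi_v$ is bounded along a bounded sequence of points. Move the origin there. Let $\psi=v-G_0-(v-G_0)(0)$. Then $\int\B(\nabla G_0,\nabla\psi)=\Phi_v(0)\le C$. By \eqref{B}, $\|\nabla\psi\|_p\le C$, and hence $|\psi|\le C|y|^{1-n/p}$. Lemma \ref{green} gives
\begin{equation}\label{Phiv}
-\Phi_v(y)=-\Phi_v(0)+\Gamma(y)+\psi(y)+O(\eta|y|)\qquad\text{on }B_R .
\end{equation}

Let $\psi\to\psi_\infty$ locally uniformly and weakly in $W^{1,p}_{\rm loc}$, and let $\Phi_v(0)\to\ell$. Since $\nabla G_0\to\nabla\Gamma$ locally uniformly, convexity gives $\mathcal E(\psi_\infty)\le\ell$. Dominated convergence and Theorem \ref{onofri} yield
\[
K\le e^{-\ell}\int e^{\Gamma+\psi_\infty}\le e^{\mathcal F(\Gamma+\psi_\infty)}\le K .
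\]
By the equality case, $-\Phi_v\to\log K+w(\cdot-y_0)$ locally uniformly, for some $y_0$.

Fix a radial nonincreasing function $\chi\in C_c^\infty(\R^n)$, $\chi\ne0$. The convolution $w*\chi$ has a strict maximum at $0$. So $\Phi_v*\chi$ has local minimum points converging to $y_0$. Move the origin to these points. Then
\begin{equation}\label{orth}
-\Phi_v\to\log K+w\ \text{ locally uniformly},\qquad\int\Phi_v\nabla\chi=0 .
\end{equation}
Formula \eqref{Phiv} at the new origin gives $\Phi_v\le C(1+|y|^\sigma)$ on $B_R$.

\step{2} Take $U$ with $s=1$, and put
\[
\phi=v-U,\qquad N^2=\int\B(\nabla U,\nabla\phi),\qquad\varphi=\phi-\int DW(\nabla U)\cdot\nabla\phi .
\]
The definition of $\Phi$ gives the exact identity
\begin{equation}\label{id}
N^2-\Phi_v=\varphi-\Phi_U .
\end{equation}
On $B_R$ we have $|\nabla U|\ge f/2$, so $\int_{B_R}f^{p-2}|\nabla\varphi|^2\le CN^2$. By \eqref{res}, \eqref{PhiU}, \eqref{orth} and \eqref{id},
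\begin{equation}\label{mom}
\int\varphi\,d\mu_R=O(\eta N),\qquad\int\varphi\nabla\chi=O(\eta).
\end{equation}
Dominated convergence gives $\int(\Phi_v-\Phi_U)\,d\mu_R\to0$. Thus \eqref{id} yields $N^2=O(\eta N)+o(1)$, and so $N\to0$.

Fix $q_0\in(\frac{2n}{n+2},\frac{2n}{n+1})$. On $B_\rho$, $\rho\ge1$, we have $f^{p-2}\ge b\min\{|y|,\rho^{1-n}\}$. H\"older's inequality therefore gives $\|\nabla\varphi\|_{L^{q_0}(B_\rho)}\le C\rho^CN$ for $1\le\rho\le R$. The Sobolev--Poincar\'e inequality and the first relation in \eqref{mom} then give
\begin{equation}\label{L2}
\|\varphi\|_{L^2(B_\rho)}\le C\rho^CN\qquad(1\le\rho\le R).
\end{equation}

\step{3} Let $g=\max\{e^{-\Phi_U},e^{N^2-\Phi_v}\}$. Then $g\le Ce^{-b|y|^\sigma}$ on $B_R$, and $g\to Ke^w$ locally uniformly. By \eqref{id} and Taylor's formula,
\[
e^{N^2-\Phi_v}\le e^{-\Phi_U}(1+\varphi)+\tfrac12g\varphi^2 .
\]
By \eqref{PhiU}, \eqref{mom} and \eqref{L2}, $\int_{B_R}e^{-\Phi_U}\varphi=O(\eta N)$. Integrating and using \eqref{ZU} and \eqref{contra}, we obtain
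\begin{equation}\label{main}
t\eta^2+N^2\le C\eta^2+C\eta N+\frac1{2K}\int_{B_R}g\varphi^2 .
\end{equation}
The last term is $O(N^2)$ and $t\to\infty$. Hence $N>0$ and $\eta=o(N)$.

By Rellich's theorem, $\varphi/N\to\varphi_\infty$ in $L^2_{\rm loc}(\R^n)$, and weakly in $H^1_{\rm loc}(\R^n\setminus\{0\})$. The tails are controlled by \eqref{L2}, so \eqref{mom} and \eqref{main} give
\[
\int\varphi_\infty\,d\mu=0,\qquad\int\varphi_\infty\nabla\chi=0,\qquad\int\varphi_\infty^2\,d\mu\ge2 .
\]
Let $\zeta$ be a continuous vector field with compact support in $\R^n\setminus\{0\}$. By convexity,
\[
\B(\nabla U,\nabla\varphi)\ge\B(\nabla U,N\zeta)+\big(DW(\nabla U+N\zeta)-DW(\nabla U)\big)\cdot(\nabla\varphi-N\zeta).
\]
Integrate, divide by $N^2$ and pass to the limit. This gives $1\ge\int D^2W(\nabla w)\zeta\cdot(\nabla\varphi_\infty-\frac12\zeta)$. Taking the supremum over $\zeta$,
\[
\int D^2W(\nabla w)\nabla\varphi_\infty\cdot\nabla\varphi_\infty\le2\le\int\varphi_\infty^2\,d\mu .
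\]
By Lemma \ref{nondeg}, $\varphi_\infty=z\cdot\nabla w$ with $z\ne0$. But then $\int\varphi_\infty\nabla\chi=\frac zn\int w'\chi'\,dy\ne0$, a contradiction.
\end{proof}

We return to the normalization $|\Omega|\le|B_1|$.

\begin{proposition}\label{expand}
Let $A>0$ and $|c|\le A$.
\begin{enumerate}
\item[(i)] Suppose $u\in E$ and $I^c(u)\ge|\Omega|+\LL/2$, and let $x_0$ be a maximum point of $Q$. Then $T_0\to\infty$ as $\|u\|_\infty\to0$, uniformly in $\Omega,c,u$. For $\|u\|_\infty$ small in terms of $n,p,A$,
\[
I^c(u)\le|\Omega|+\LL-b\,\frac{\log T_0}{T_0}+C_A\big(T_0^{-1}+T_0^{-\nu}\big).
\]
\item[(ii)] Let $s\in(0,1]$, and let $x_0\in\Omega$ be any point with $d_0$ small in terms of $n,p,s$. Then there is $u\in E$ with $\|u\|_\infty\le Cd_0^{1-n/p}$ and
\[
I^c(u)\ge|\Omega|+\LL+\big(b\,d_0^{2-2\sigma}|\nabla\kappa(x_0)|^2-Cs^n\big)T_0^{-\nu}-C_A\frac{\log T_0}{T_0}.
\]
\end{enumerate}
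\end{proposition}

\begin{proof}
By Theorem \ref{T1},
\begin{equation}\label{pert}
|I^c(u)-I^0(u)|\le C_A\|u\|_\infty^p\qquad(u\in E).
\end{equation}

\step{1} Given $x_0$ with $T_0$ large, put $\lambda_0=\lambda(x_0)$ and $\Lambda=p\lambda_0$. Rescale by $x=x_0+\varepsilon y$, where $\varepsilon^\sigma=\kappa(x_0)/\Lambda$. In the rescaled set, $\kappa$ becomes $\tilde\kappa(y)=\varepsilon^{-\sigma}\kappa(x)$. Thus
\[
\tilde\kappa(0)=\Lambda,\qquad D=d_0/\varepsilon\asymp T_0^{1/\sigma},\qquad\eta^2\asymp T_0^{-\nu},
\]
\begin{equation}\label{pref}
K\varepsilon^ne^{\lambda_0}=\LL\Big(1+\frac{\gamma_*\log T_0}{nT_0}\Big)^{-\gamma_*}.
\end{equation}

Let $v(y)$ be a positive multiple of $u(x_0+\varepsilon y)$, where $u\in E$, such that $\|\nabla v\|_p^p=\Lambda(1+z_0)$ with $z_0=O(1/\Lambda)$. Write $\tilde\kappa(y)=\Lambda(1+z)$. On $B_{D/2}$ we have $1+z\asymp1$ and $|z|\le C|y|/D\le C|y|/\Lambda$.

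Put $X=\Lambda(1-Q)$ and $\Pi=(1+z_0)^{1/p}(1+z)^{1/p'}$. At points where $v\ge0$ we have $v=\Lambda\Pi Q$, and so
\[
\Phi_v=\Pi X+\Lambda\Big(\frac{1+z_0}p+\frac{1+z}{p'}-\Pi\Big).
\]
The last bracket lies in $[0,C(z_0^2+z^2)]$. Moreover, $\lambda(x)=\lambda_0+O(|z|)$ and $\lambda_0Q^p=\lambda_0-X+O(X^2/\Lambda)$. Therefore
\begin{equation}\label{conv}
\Phi_v\ge bX,\qquad\beta u^p-\lambda_0=-\Phi_v+O\Big(\frac{1+X^2+|y|^2}\Lambda\Big).
\end{equation}

\step{2} We prove (i). If $\|u\|_\infty$ is small, \eqref{far} and \eqref{pert} give $\int_B(e^{\beta u^p}-1)\ge\LL/4$. Since $\beta\le CT_0d_0^{n-p}$ on $B$, this forces $d_0\to0$ as $\|u\|_\infty\to0$. By \eqref{near} it also forces $\Delta\le C/T_0$. Then \eqref{amp}, \eqref{far} and \eqref{pert} give
\[
I^c(u)\le|\Omega|+\int_Be^{\beta u^p}+\frac{C_A}{T_0}.
\]

Choose $v$ with $z_0=0$. By \eqref{def}, $X\ge b|y|^\sigma$ on $B_{D/2}$. Both $\beta u^p-\lambda_0$ and $-\Phi_v$ are at most $C-bX$. So \eqref{conv} gives
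\[
\big|e^{\beta u^p-\lambda_0}-e^{-\Phi_v}\big|\le C\Lambda^{-1}e^{-b|y|^\sigma}.
\]
By Lemma \ref{local},
\[
\int_Be^{\beta u^p}\le K\varepsilon^ne^{\lambda_0}\big(1+C\eta^2+C/\Lambda\big).
\]
Now (i) follows from \eqref{pref}.

\step{3} To prove (ii), take $v=U$ in the rescaled set, and let $u\in E$ be the corresponding function. We have $U(0)=\Lambda+O(1)$ and $\Phi_U(0)=O(1)$, so $\|\nabla U\|_p^p=\Lambda+O(1)$. Also $|U|\le\Lambda+C$, which gives the bound on $\|u\|_\infty$.

On $B_R$ we have $U>0$ and $X\le C\Phi_U\le C(1+|y|^\sigma)$. By \eqref{conv} and \eqref{ZU},
\[
\int_{B(x_0,\varepsilon R)}e^{\beta u^p}\ge K\varepsilon^ne^{\lambda_0}\big(1+\mathcal D-C/\Lambda\big).
\]
This ball has measure $O(d_0^n)$, and the integrand of $I^0$ is at least $1$ outside it. Finally, $|\nabla\tilde\kappa(0)|=\eta\,d_0^{1-\sigma}|\nabla\kappa(x_0)|$. So \eqref{gain}, \eqref{pert} and \eqref{pref} give (ii).
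\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{expand}(i) gives $L_{\rm conc}\le|\Omega|+\LL$. Part (ii), with $s=1$ and $d_0\to0$, provides a NCS attaining this value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Rescale around a point $x_0$ with $\varepsilon^\sigma=\bar\kappa/q$, so that $\tilde\kappa\le q$.

For the upper bound, let $x_0$ be a maximum point of $Q$. By \eqref{def}, the integral of $(u/\bar\kappa^{1/p'})^q$ outside $B$ is $O(e^{-bq})$. The same holds on $B$ if $\kappa\le\bar\kappa/2$ there. Otherwise $\tilde\kappa\asymp q$ on $B_{D/2}$ and $D\asymp q^{1/\sigma}$. Normalize $\|\nabla v\|_p^p=q$. Then
\[
(u/\bar\kappa^{1/p'})^q=(v/q)^q\le e^{v-q}\le e^{-\Phi_v},\qquad\Phi_v\ge q^{1/p}\tilde\kappa^{1/p'}(1-Q)\ge b|y|^\sigma .
\]
Lemma \ref{local} bounds the integral over $B$ by $(K+o(1))\varepsilon^n$.

For the lower bound, choose $x_0$ with $\kappa(x_0)=\bar\kappa$ and take $v=U$. As in Step 1 above, with $\Lambda=q$, locally uniformly in $y$ we have
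\[
Q=1-\Phi_U/q+o(1/q),\qquad\tilde\kappa=q+o(1).
\]
Hence $(u/\bar\kappa^{1/p'})^q\to Ke^w$, and Fatou's lemma completes the proof.
\end{proof}

\section{Attainment for $p>3n-2$}

By Theorem \ref{T2}, $M(c)\ge L_{\rm conc}>|\Omega|$ for all $c$ and all $p>n$. Since $E$ is bounded in $L^\infty$, the function $M$ is finite, continuous and nondecreasing.

\begin{lemma}\label{att}
Let $c_j\to c$, $u_j\in E$ and $I^{c_j}(u_j)\to M(c)$. If $(u_j)$ is not a NCS, then $M(c)$ is attained. In particular, $M(c)$ is attained whenever $M(c)>L_{\rm conc}$.
\end{lemma}

\begin{proof}
A subsequence converges weakly to some $u\ne0$. By Proposition \ref{cc}, $I^c(u)=M(c)$. Put $t=\|\nabla u\|_p^p\in(0,1]$. Convexity of the exponential gives
\[
M(c)=I^c(u)\le(1-t)|\Omega|+tI^c(t^{-1/p}u)\le(1-t)|\Omega|+tM(c).
\]
Since $M(c)>|\Omega|$, we have $t=1$. If $M(c)>L_{\rm conc}$, no maximizing sequence is a NCS.
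\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Join a point of $\Omega$ to a nearest boundary point by a segment. Let $x_t$ be the point of the segment at distance $t$ from that boundary point. Then $d(x_t)=t$ and $kt^\sigma\le\kappa(x_t)\le Ct^\sigma$.

If $|\nabla\kappa(x_t)|<\frac12k\sigma t^{\sigma-1}$ held for all small $t$, integration would give $\kappa(x_t)\le\frac12kt^\sigma$, which is false. So there are points $x_0$ with $d_0$ arbitrarily small and
\[
d_0^{1-\sigma}|\nabla\kappa(x_0)|\ge k\sigma/2 .
\]
Apply Proposition \ref{expand}(ii) at these points, with $s=s(n,p)$ small. We obtain
\[
M(c)\ge L_{\rm conc}+bT_0^{-\nu}-C_c\frac{\log T_0}{T_0}.
\]
Since $\nu<1$, the right-hand side exceeds $L_{\rm conc}$ for large $T_0$. Lemma \ref{att} completes the proof.
\end{proof}

\section{The critical perturbation threshold for $p\le3n-2$}

Now $\nu\ge1$, so the logarithmic loss dominates in Proposition \ref{expand}(i). Thus for every $A>0$ there is $\varepsilon_A=\varepsilon_A(n,p)>0$ such that
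\begin{equation}\label{small}
u\in E,\quad|c|\le A,\quad\|u\|_\infty\le\varepsilon_A\quad\Longrightarrow\quad I^c(u)<L_{\rm conc}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
\textit{Step 1.} We claim that $M(c)=L_{\rm conc}$ for all sufficiently negative $c$. Otherwise there are $c_j\to-\infty$ and $u_j\in E$ with $I^{c_j}(u_j)\ge L_{\rm conc}$. We may assume $u_j\rightharpoonup u$.

For large $j$ we have $I^0(u_j)\ge L_{\rm conc}$, so \eqref{small} shows that $u\ne0$. For each fixed $c$, Proposition \ref{cc} gives $I^c(u)=\lim I^c(u_j)\ge L_{\rm conc}$. But as $c\to-\infty$,
\[
I^c(u)\to|\Omega\cap\{u=0\}|\le|\Omega|
\]
by dominated convergence. This is a contradiction.

\step{2} Since $M(c)\to\infty$ as $c\to+\infty$, the number
\[
c_0=\max\{c:M(c)=L_{\rm conc}\}
\]
is well defined. For $c>c_0$ the supremum is attained by Lemma \ref{att}. If $u$ attained $M(c)$ for some $c<c_0$, then $M(c_0)\ge I^{c_0}(u)>I^c(u)=L_{\rm conc}$, which is impossible.

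\step{3} Let $c_j\downarrow c_0$ with $c_j>c_0$, and let $u_j$ attain $M(c_j)>L_{\rm conc}$. By \eqref{small}, $\|u_j\|_\infty$ stays away from $0$. Since $M(c_j)\to M(c_0)$, Lemma \ref{att} shows that $M(c_0)$ is attained.

\step{4} Every $u\in E$ satisfies $\|u\|_\infty\le C|\Omega|^{1/n-1/p}$. If $|\Omega|$ is small in terms of $n,p$, then \eqref{small} with $A=1$ applies to all of $E$. Hence $c_0\ge1$.
\end{proof}

\section{Appendix. Proof of Lemma \ref{green}}

By scaling we may assume $D=1$. Write $G=G_0$ and $g=\kappa(0)-G$, so that $0\le g\le C$. We use the comparison principle, Harnack's inequality and the interior $C^{1,\alpha}$ estimates for $p$-harmonic functions; see \cite{Lq,To}.

\step{1} The flux of $G$ through spheres around $0$ equals one. The gradient estimate therefore gives $\sup g\ge b$ on $\{1/4<|y|<3/4\}$. This annulus is connected because $n\ge2$, so Harnack's inequality gives $g\ge b$ on $\partial B_{1/2}$. Comparison with multiples of $|y|^\sigma$ in $B_{1/2}\setminus\{0\}$ yields $g\asymp|y|^\sigma$ there. Consequently $|\nabla g|\le C|y|^{\sigma-1}$.

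We claim that
\[
\varepsilon(t):=\sup_{|y|=e^t}\frac{|\nabla h|}{|\nabla\Gamma|}\longrightarrow0\qquad(t\to-\infty),
\]
uniformly in $\Omega$. Take any sequence of sets and any $\rho_j\to0$. A subsequence of $\rho_j^{-\sigma}g_j(\rho_j\,\cdot)$ converges in $C^1_{\rm loc}(\R^n\setminus\{0\})$ to a $p$-harmonic function $g_\infty\asymp|y|^\sigma$ of unit flux.

Let $S=\sup g_\infty/|y|^\sigma$. Rescale along a maximizing sequence. The limit is $p$-harmonic, has unit flux, and touches $S|y|^\sigma$ from below at a point of the unit sphere. Near any contact point both gradients are nonzero, so the difference solves a uniformly elliptic linear equation. By the strong maximum principle the contact set is open, so it is all of $\R^n\setminus\{0\}$. The flux then gives $S=k$. The same argument applies to the infimum. Hence $g_\infty=k|y|^\sigma$, which proves the claim.

\step{2} Near $0$ the function $h$ solves $\operatorname{div}(\mathsf A\nabla h)=0$, where
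\[
\mathsf A=\int_0^1D^2W(\nabla\Gamma+s\nabla h)\,ds=D^2W(\nabla\Gamma)+O(\varepsilon|\nabla\Gamma|^{p-2}).
\]
The field $\mathsf A\nabla h=DW(\nabla G)-DW(\nabla\Gamma)$ has zero flux through spheres. Use the variable $t=\log|y|$, let $\bar h$ be the spherical mean of $h$, and define, with norms in $L^2(\mathbb S^{n-1})$,
\[
X=\|h_t\|,\qquad Y^2=\frac{\|\nabla_{\mathbb S}h\|^2}{p-1},\qquad Z=\|h-\bar h\|,\qquad P=\langle h-\bar h,h_t\rangle .
\]
Then $(Z^2)'=2P$ and $|P|\le XZ$. The Poincar\'e inequality on the sphere gives $Y^2\ge\frac{n-1}{p-1}Z^2=(1-\sigma)Z^2$.

Put
\[
J(t)=\frac{(k\sigma)^{2-p}}{p-1}\int_{|y|<e^t}\mathsf A\nabla h\cdot\nabla h .
\]
We differentiate $J$, and separately we integrate by parts against $h-\bar h(t)$. The boundary term on a small inner sphere of radius $\rho$ is $O(\rho^\sigma)$, by Step 1 and the zero flux. We obtain
\[
J'=e^{-\sigma t}(X^2+Y^2)(1+O(\varepsilon)),\qquad J=e^{-\sigma t}\big(P+O(\varepsilon)(X^2+Y^2)\big).
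\]
Let $F=J-\frac\sigma2e^{-\sigma t}Z^2$. Then $F(-\infty)=0$. For $t\le t_0(n,p)$,
\[
F'=e^{-\sigma t}\Big(X^2+Y^2-\sigma P+\frac{\sigma^2}2Z^2+O(\varepsilon)(X^2+Y^2)\Big)\asymp J' ,
\]
so $F\asymp J$. Moreover,
\[
F'-(2-\sigma)F=e^{-\sigma t}\big(X^2-2P+Y^2+\sigma Z^2\big)+O(\varepsilon)F'\ge e^{-\sigma t}(X-Z)^2-C\varepsilon F' .
\]
Hence
\begin{equation}\label{ode}
(1+C\varepsilon)F'\ge(2-\sigma)F .
\end{equation}

After rescaling, $\mathsf A$ is uniformly elliptic and uniformly H\"older continuous on dyadic annuli. Schauder's estimate gives
\begin{equation}\label{sch}
\sup_{|y|=e^t}|\nabla h|^2\le Ce^{(\sigma-2)t}J(t+1),\qquad\varepsilon(t)^2\le Ce^{-\sigma t}J(t+1).
\end{equation}
Since $\varepsilon\to0$ and $2-\sigma>1$, \eqref{ode} first gives $J\le Ce^t$. By \eqref{sch}, $\varepsilon$ then decays exponentially, so it is integrable at $-\infty$. Using \eqref{ode} again, we get $J\le Ce^{(2-\sigma)t}$. Now \eqref{sch} gives $|\nabla h|\le C$ near $0$. With Step 1, this proves (a).

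\step{3} Let $0<\rho\le1/4$. Let $\chi\in C_c^\infty(B_{2\rho})$ be radial and equal to $1$ on $B_\rho$, with $|\nabla\chi|\le C/\rho$. For small $z\in\R^n$, the map $\Psi_z(y)=y+\chi(y)z$ is a diffeomorphism of $\Omega$ that sends $0$ to $z$. Define
\[
J_1(z)=\int|D\Psi_z^{-\mathsf T}\nabla G|^p\det D\Psi_z,\qquad
J_2(z)=\int|D\Psi_z\,DW(\nabla G)|^{p'}(\det D\Psi_z)^{1-p'} .
\]
Applying \eqref{point} at $z$ to $G\circ\Psi_z^{-1}$ gives $\kappa(0)^p\le\kappa(z)^{p-1}J_1(z)$. For $\phi\in W_0^{1,p}(\Omega)$ we also have
\[
\phi(z)=\int DW(\nabla G)\cdot\nabla(\phi\circ\Psi_z)\le J_2(z)^{1/p'}\|\nabla\phi\|_p .
\]
Therefore
\[
\kappa(0)^{p'}J_1(z)^{-1/(p-1)}\le\kappa(z)\le J_2(z).
\]
Both bounds are smooth in $z$ and equal $\kappa(0)$ at $z=0$, so they have the same gradient there. For $\rho=1/4$ their $C^2$ norms are at most $C$ on a ball of fixed radius. This proves (b) on that ball. On the rest of $B_{1/2}$, (b) follows from $\kappa\asymp1$.

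For every $\rho$ we also obtain
\[
(p-1)\nabla\kappa(0)=-\nabla J_1(0)=\int\Big(p|\nabla G|^{p-2}(\nabla G\cdot\nabla\chi)\nabla G-|\nabla G|^p\nabla\chi\Big).
\]
If $G$ is replaced by $\Gamma$, the integrand is odd and the integral vanishes. Since $|\nabla G|\le C|\nabla\Gamma|$, subtraction gives
\[
|\nabla\kappa(0)|\le\frac C\rho\int_{B_{2\rho}\setminus B_\rho}|\nabla\Gamma|^{p-1}|\nabla h|\le C\rho^{-n}\int_{B_{2\rho}\setminus B_\rho}|\nabla h| .
\]
This is (c). \qed

\end{document}
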